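\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\eo}{\mathfrak{o}}
\newcommand{\et}{\mathfrak{t}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Dm}{\Delta_\sigma^{(m)}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Approximating the spectral density of Harper operators]
{Approximating the spectral density of Harper operators by one dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mathai and Yates that the spectral
density function of a discrete magnetic Laplacian (DML), on a graph with a
free cofinite action of an amenable group, is at every point the limit of the
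normalized eigenvalue counting functions of a regular exhaustion. The proof
covers Dirichlet and Neumann boundary conditions and all weight functions,
rational or not, and it gives an explicit error bound. It consists of one
dimension count, applied to each interval of a dyadic partition. It uses no
polynomial approximation, weak convergence or number theory, and the jumps of
the spectral density function need no separate argument.
\end{abstract}
\maketitle

\section*{Introduction}

The Harper operator and the discrete magnetic Laplacian (DML) describe an
electron hopping on a lattice in a magnetic field. Sunada \cite{Sun} defined
them on any graph with a free action of a discrete group and a finite quotient.
There are two natural ways to count the states of such an operator below a
given energy. One can take the von Neumann trace of a spectral projection, or
one can count eigenvalues on a large finite subgraph and divide by the volume.
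This paper gives a simple reason why the two counts agree when the group is
amenable.

Let an amenable group $\Gamma$ act freely on a graph $X$ with finite quotient,
and let $\calF$ be a fundamental domain for the action on vertices. A
\emph{regular exhaustion} of $\Gamma$ is an increasing sequence of nonempty
finite sets $\Lambda_m$, with union $\Gamma$ and sizes $N_m$, such that
\begin{equation}\label{e:folner}
\lim_{m\to\infty}
\frac{\#\{\gamma\in\Lambda_m:\gamma S\not\subset\Lambda_m\}}{N_m}=0
\qquad\text{for every finite }S\subset\Gamma .
\end{equation}
(The word metric condition in \cite{MY} implies this, since the elements
counted lie within a fixed distance of $\Gamma\setminus\Lambda_m$.) Let $X_m$
be the subgraph induced on $\Lambda_m\calF$. Write $\Delta_\sigma$ for the DML
with weight function $\sigma$, and $\Dm$ for its restriction to $X_m$ with
either Dirichlet or Neumann boundary conditions. Let $F$ be the spectral
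density function of $\Delta_\sigma$, and let $E_m(\lambda)$ be the number of
eigenvalues of $\Dm$ in $(-\infty,\lambda]$, counted with multiplicity. The
definitions are recalled in section \ref{s:dml}.

\begin{theorem}[Approximation theorem]\label{t:main}
For every weakly $\Gamma$-invariant weight function $\sigma$,
\[
\lim_{m\to\infty}\frac{E_m(\lambda)}{N_m}=F(\lambda)
\qquad\forall\lambda\in\bbR .
\]
\end{theorem}

For rational $\sigma$ this is the main theorem of Mathai and Yates
\cite[Theorem 0.3]{MY}. Their proof combines the method of L\"uck \cite{Lu} and
Dodziuk and Mathai \cite{DM} with estimates for algebraic integers. They
conjectured the general case, which was proved by Mathai, Schick and Yates
\cite{MSY}. Lenz and Veseli\'c \cite{LV} streamlined that argument, extended it
to random operators, and obtained uniform convergence in $\lambda$. Another
route to uniform convergence goes through Ornstein--Weiss quasi-tilings
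\cite{PS}.

The simplest proofs known to us are those of \cite{MSY} and \cite{LV}, and they
have three stages. First, the moments of the two spectral measures are
compared, and the Weierstrass theorem gives weak convergence. Second, dimension
counts related to those of Eckmann \cite{Eck} and Elek \cite{El} show that the
jumps converge. (See \cite{Ve} for a recent extension of this stage.) Third, a
lemma on distribution functions combines these two kinds of convergence.

We show that the first and third stages can be dropped, because one dimension
count controls intervals as well as points. Let $\nu$ be the finite measure
with distribution function $F$, and let $b_m$ be the number of vertices of
$X_m$ that have a neighbour outside $X_m$. Let $\calD_\lambda$ be the countable
partition of $\bbR$ into the point $\{\lambda\}$ and the intervals
\[
\{t:\ 2^k\le t-\lambda<2^{k+1}\},\qquad
\{t:\ 2^k\le \lambda-t<2^{k+1}\}\qquad(k\in\bbZ).
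\]

\begin{theorem}[Approximation theorem with error bound]\label{t:bound}
For every $m$ and every $\lambda\in\bbR$,
\begin{equation}\label{e:bound}
\left|\frac{E_m(\lambda)}{N_m}-F(\lambda)\right|
\le\sum_{I\in\calD_\lambda}\min\left\{\frac{4b_m}{3N_m},\ \nu(I)\right\}.
\end{equation}
\end{theorem}

Theorem \ref{t:main} follows at once, since $b_m/N_m\to0$ and
$\sum_I\nu(I)<\infty$.

The strategy of proof is as follows. The difference
$E_m(\lambda)-N_mF(\lambda)$ arises only from overlaps between eigenfunctions
of $\Dm$ on one side of $\lambda$ and spectral subspaces of $\Delta_\sigma$ on
the other side. The key lemma, proved in section \ref{s:overlap}, says that an
interval overlaps by at most $\frac43b_m$ with all the eigenfunctions whose
eigenvalues are far from it \emph{relative to its length}. Every member of
$\calD_\lambda$ is far in this sense from the other side of $\lambda$. This
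includes the point $\{\lambda\}$, which has length zero.

The key lemma has two ancestors. For an interval of length zero it is
essentially the dimension count of \cite{Eck}, \cite{El} and \cite{MSY}. For
positive length it is a Hilbert--Schmidt version of the simplest case of the
singular value bounds for Sylvester equations with a right-hand side of low
rank; see Penzl \cite{Pe} and Beckermann and Townsend \cite[Theorem 2.1]{BT}.
Estimating the overlap of separated spectral subspaces through such an equation
goes back to Davis and Kahan \cite{DK}, and $\calD_\lambda$ is the usual
Whitney decomposition. Our contribution is to combine these ideas into a proof
of the whole theorem. No result of the papers cited is used: apart from linear
algebra, we need only the spectral theorem.

The final section is not needed for the proof. It reads off from
\eqref{e:bound} some rates of convergence, and the uniform convergence of
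\cite{LV} for the DML.

\section{The discrete magnetic Laplacian and its restrictions}\label{s:dml}

We take each edge of $X$ with both orientations. An oriented edge $e$ has
origin $\eo(e)$, terminus $\et(e)$ and reverse $\overline e$. Since the
quotient is finite, the valences are bounded. A \emph{weight function} assigns
to each oriented edge a number $\sigma(e)\in U(1)$, with
$\sigma(\overline e)=\overline{\sigma(e)}$. It is \emph{weakly
$\Gamma$-invariant} if for each $\gamma\in\Gamma$ there is a $U(1)$-valued
function $s_\gamma$ on the vertices with
\[
\sigma(\gamma e)=\sigma(e)\,s_\gamma(\et(e))\,\overline{s_\gamma(\eo(e))}.
\]
The DML is the bounded self-adjoint operator
\[
(\Delta_\sigma f)(v)=\sum_{\et(e)=v}\big(f(v)-\sigma(e)f(\eo(e))\big)
\]
on the space $\ell^2(X)$ of square-summable functions on the vertices. It is
the valence minus the Harper operator.

The \emph{magnetic translations} are the unitary operators given by
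$(T_\gamma f)(\gamma v)=s_\gamma(v)f(v)$. They commute with $\Delta_\sigma$,
because weak invariance gives
\[
(\Delta_\sigma T_\gamma f)(\gamma v)
=\sum_{\et(e)=v}s_\gamma(v)\big(f(v)-\sigma(e)f(\eo(e))\big)
=(T_\gamma\Delta_\sigma f)(\gamma v).
\]
Hence they commute with the spectral projection $P(I)=\chi_I(\Delta_\sigma)$ of
every Borel set $I\subset\bbR$. The von Neumann trace of this projection,
\[
\nu(I)=\Tr_{\Gamma,\sigma}P(I)=\sum_{v\in\calF}\|P(I)\delta_v\|^2,
\]
defines a measure $\nu$ of total mass $\#\calF$. The \emph{spectral density
function} is $F(\lambda)=\nu((-\infty,\lambda])$.

Regard $\ell^2(X_m)$ as a subspace of $\ell^2(X)$. With Dirichlet boundary
conditions, $\Dm$ is the compression of $\Delta_\sigma$ to this subspace. With
Neumann boundary conditions, it is the DML of the graph $X_m$ itself. In both
cases it is self-adjoint. Let $\partial X_m$ be the set of vertices of $X_m$
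with a neighbour outside $X_m$, so that $b_m=\#\partial X_m$.

We shall use the following fact several times. If $L$ is a linear map from a
finite-dimensional Hilbert space to $\ell^2(X)$, then the sum
$\sum_i\|Lf_i\|^2=\Tr L^*L$ is the same for all orthonormal bases $(f_i)$.

\begin{lemma}\label{l:basic}
With either boundary condition, the following hold.
\begin{itemize}
\item[(i)] $\sum_j\|P(I)\phi_j\|^2=N_m\nu(I)$ for every orthonormal basis
$(\phi_j)$ of $\ell^2(X_m)$ and every Borel set $I$.
\item[(ii)] $\Delta_\sigma g=\Dm g$ for every $g\in\ell^2(X_m)$ that vanishes
on $\partial X_m$.
\item[(iii)] $b_m/N_m\to0$ as $m\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may use the basis of functions $\delta_{\gamma v}$ with
$\gamma\in\Lambda_m$ and $v\in\calF$. Since
$T_\gamma\delta_v=s_\gamma(v)\delta_{\gamma v}$, we have
$\|P(I)\delta_{\gamma v}\|=\|P(I)\delta_v\|$.

(ii) If $v$ is a vertex of $X_m$ outside $\partial X_m$, then all the edges of
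$X$ at $v$ belong to $X_m$, so $\Delta_\sigma\delta_v=\Dm\delta_v$.

(iii) Choose a finite set $S\subset\Gamma$ such that $S\calF$ contains all the
neighbours of $\calF$. If $\gamma\calF$ meets $\partial X_m$, then
$\gamma\in\Lambda_m$ and $\gamma S\not\subset\Lambda_m$. Now apply
\eqref{e:folner}.
\end{proof}

\section{Proofs of the approximation theorems}\label{s:proofs}

Fix $m$, and let $(\phi_j)$ be an orthonormal basis of $\ell^2(X_m)$ with
$\Dm\phi_j=\mu_j\phi_j$.

\begin{lemma}[Overlap bound]\label{l:overlap}
Let $c\in\bbR$ and $\rho\ge0$, and let $I\subset[c-\rho,c+\rho]$ be a Borel
set. If $J$ is a set of indices with $|\mu_j-c|>2\rho$ for all $j\in J$, then
\[
\sum_{j\in J}\|P(I)\phi_j\|^2\le\tfrac43\,b_m .
\]
\end{lemma}

The proof is given in section \ref{s:overlap}.

\begin{proof}[Proof of Theorem \ref{t:bound}]
Put $P_-=P((-\infty,\lambda])$ and $P_+=P((\lambda,\infty))$. We have
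$\|P_-\phi_j\|^2+\|P_+\phi_j\|^2=1$ for each $j$, and
$N_mF(\lambda)=\sum_j\|P_-\phi_j\|^2$ by Lemma \ref{l:basic}(i). Therefore
\[
E_m(\lambda)-N_mF(\lambda)
=\sum_{\mu_j\le\lambda}\|P_+\phi_j\|^2-\sum_{\mu_j>\lambda}\|P_-\phi_j\|^2 .
\]
Each $I\in\calD_\lambda$ lies in one of the half-lines $(-\infty,\lambda]$ and
$(\lambda,\infty)$. Let $J(I)$ be the set of $j$ for which $\mu_j$ lies in the
other one. By countable additivity of the spectral measure,
\begin{equation}\label{e:split}
|E_m(\lambda)-N_mF(\lambda)|
\le\sum_{I\in\calD_\lambda}\ \sum_{j\in J(I)}\|P(I)\phi_j\|^2 .
\end{equation}

Let $I\in\calD_\lambda$ have midpoint $c$ and length $2\rho\ge0$, so that
$|c-\lambda|=3\rho$. For $j\in J(I)$, the points $c$ and $\mu_j$ lie in
different half-lines. Thus $|\mu_j-c|$ is positive and at least $3\rho$, and so
exceeds $2\rho$. The inner sum in \eqref{e:split} is therefore at most
$\frac43b_m$, by Lemma \ref{l:overlap}. It is also at most $N_m\nu(I)$, by
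Lemma \ref{l:basic}(i). Dividing by $N_m$ gives \eqref{e:bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Each term of the series in \eqref{e:bound} tends to zero as $m\to\infty$, by
Lemma \ref{l:basic}(iii). The terms are dominated by the numbers $\nu(I)$,
which do not depend on $m$ and have sum $\#\calF$. Hence the sum of the series
tends to zero.
\end{proof}

\section{An upper bound for the overlap}\label{s:overlap}

We construct a map that halves each overlap, and yet is the identity on a
subspace of codimension at most $b_m$.

\begin{proof}[Proof of Lemma \ref{l:overlap}]
Write $P=P(I)$, and let $W$ be the span of the $\phi_j$ with $j\in J$. Since
$\mu_j\ne c$ for these $j$, the operator $\Dm-c$ restricts to a bijection of
$W$. Let $R:W\to W$ be its inverse, and define
\[
U=(\Delta_\sigma-c)R:\ W\longrightarrow\ell^2(X).
\]
The operator $\Delta_\sigma-c$ commutes with $P$ and has norm at most $\rho$ on
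the range of $P$. Hence
\begin{equation}\label{e:half}
\|PU\phi_j\|=\frac{\|(\Delta_\sigma-c)P\phi_j\|}{|\mu_j-c|}
\le\tfrac12\|P\phi_j\|\qquad(j\in J).
\end{equation}

Let $W_0$ be the subspace of those $f\in W$ for which $Rf$ vanishes on
$\partial X_m$. It is defined by $b_m$ linear equations, so its codimension in
$W$ is at most $b_m$. For $f\in W_0$, Lemma \ref{l:basic}(ii) gives
$Uf=(\Dm-c)Rf=f$.

Extend an orthonormal basis of $W_0$ to an orthonormal basis $(f_i)$ of $W$.
Then $Pf_i=PUf_i$ for all but at most $b_m$ indices $i$, and $\|Pf_i\|\le1$ for
the remaining ones. Changing basis twice and then using \eqref{e:half}, we
obtain
\begin{align*}
\sum_{j\in J}\|P\phi_j\|^2=\sum_i\|Pf_i\|^2
&\le b_m+\sum_i\|PUf_i\|^2\\
&=b_m+\sum_{j\in J}\|PU\phi_j\|^2
\le b_m+\tfrac14\sum_{j\in J}\|P\phi_j\|^2 .
\end{align*}
The sums are finite, so the lemma follows on rearranging.
\end{proof}

This completes the proofs of Theorems \ref{t:main} and \ref{t:bound}.

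\medskip
\noindent\textbf{Remark.}
The only properties of $\Dm$ that we used are that it is self-adjoint on
$\ell^2(X_m)$ and agrees with $\Delta_\sigma$ on a subspace of codimension at
most $b_m$, where $b_m/N_m\to0$. So the proof applies to any self-adjoint
boundary condition with this property, with no bound on its norm. For the same
reason it applies to the compressions of any bounded self-adjoint operator of
finite propagation that commutes with the $T_\gamma$, which is the setting of
\cite{MSY}.

\section{The rate of approximation}\label{s:rate}

Put $F_m=E_m/N_m$ and $\eta_m=4b_m/(3N_m)$. Fix a power of two $K$ greater than
twice the largest valence of $X$. The identity
\[
\langle\Delta_\sigma f,f\rangle
=\tfrac12\sum_e|f(\et(e))-\sigma(e)f(\eo(e))|^2
\]
and its analogue on $X_m$ show that the spectra of $\Delta_\sigma$ and $\Dm$
lie in $[0,K)$, for both boundary conditions. So $F_m=F$ outside $[0,K)$. Write
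\[
\omega_\lambda(\epsilon)=\nu(\{t:0<|t-\lambda|<\epsilon\}),
\]
and note that a jump of $F$ at $\lambda$ itself does not contribute to this
quantity.

\begin{corollary}[Rate of convergence]\label{c:rate}
For all $m$, all $\lambda\in\bbR$ and all integers $n\ge0$,
\[
|F_m(\lambda)-F(\lambda)|\le(2n+1)\eta_m+\omega_\lambda(2^{-n}K).
\]
\end{corollary}

\begin{proof}
We may assume that $\lambda\in[0,K)$. The members of $\calD_\lambda$ of length
at least $K$ then have $\nu$-measure zero. In \eqref{e:bound}, use the bound
$\eta_m$ for $\{\lambda\}$ and for the $2n$ intervals whose length lies in
$[2^{-n}K,K)$. Use the bound $\nu(I)$ for the remaining intervals, whose union
is $\{t:0<|t-\lambda|<2^{-n}K\}$.
\end{proof}

For example, fix $\lambda$ and suppose that $\eta_m>0$. (If $\eta_m=0$, then
$F_m=F$ by \eqref{e:bound}.)
\begin{enumerate}
\item If $\lambda$ is outside the spectrum of $\Delta_\sigma$, or is an
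isolated point of it, then a fixed large $n$ shows that the error is
$O(\eta_m)$.
\item If $\omega_\lambda(\epsilon)=O(\epsilon^\alpha)$ for some $\alpha>0$,
then $n=\lceil\alpha^{-1}\log_2(1/\eta_m)\rceil$ gives
$O(\eta_m\log(1/\eta_m))$.
\item If $\omega_\lambda(\epsilon)=O(1/\log(1/\epsilon))$, then
$n=\lceil\eta_m^{-1/2}\rceil$ gives $O(\eta_m^{1/2})$.
\end{enumerate}

The next statement is a special case of the uniform convergence theorem of Lenz
and Veseli\'c \cite{LV} when the boundary conditions are Dirichlet and the
exhaustion is tempered.

\begin{corollary}[Uniform convergence]
The functions $F_m$ converge to $F$ uniformly on $\bbR$.
\end{corollary}

\begin{proof}
Let $\nu_c$ be the continuous part of $\nu$. The function
$x\mapsto\min\{\eta_m,x\}$ is countably subadditive on $[0,\infty)$, so
\[
\min\{\eta_m,\nu(I)\}\le\min\{\eta_m,\nu_c(I)\}
+\sum_{t\in I}\min\{\eta_m,\nu(\{t\})\}.
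\]
Insert this in \eqref{e:bound}, and treat $\nu_c$ as in the proof of Corollary
\ref{c:rate}. For every $n\ge0$ this gives
\begin{multline*}
\sup_\lambda|F_m(\lambda)-F(\lambda)|
\le(2n+1)\eta_m+\sum_{t\in\bbR}\min\{\eta_m,\nu(\{t\})\}\\
+\sup_\lambda\nu_c\big((\lambda-2^{-n}K,\lambda+2^{-n}K)\big).
\end{multline*}
The first two terms tend to zero as $m\to\infty$, the second by dominated
convergence. The third does not depend on $m$. It tends to zero as
$n\to\infty$, because the distribution function of $\nu_c$ is uniformly
continuous.
\end{proof}

\end{document}
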